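\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ir}{\textup{ir}}
\newcommand{\kr}{\textup{kr}}
\newcommand{\fr}{\textup{fr}}
\newcommand{\lr}{\textup{lr}}
\newcommand{\wscl}{\textup{w}^*\textup{-cl}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}

\title{Haar Null Convex Sets and Sums of Haar Positive Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28C10, 46B20 (primary), 52A07, 54H05 (secondary)}
\keywords{Haar null set, Haar meagre set, Steinhaus theorem, weak$^*$ closure}

\begin{document}

\begin{abstract}
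A theorem of Ravasini describes the Haar null closed, convex subsets of a separable Banach space in topological terms. We remove closedness: an analytic convex set is Haar null if and only if it is Haar meagre. This answers a question of Banakh, G\l\k{a}b, Jab\l o\'nska and Swaczyna. It follows from a result which needs no convexity: in an Abelian Polish group, the sum of three analytic sets which are not Haar null contains a translate of every sufficiently small compact set. Three is optimal in every infinite-dimensional separable Banach space, although the weak$^*$ closure in the second dual of a sum of two such sets always contains a ball. We also extend Ravasini's weak$^*$ criterion, with exact radii, to convex $G_\delta$ sets in arbitrary Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}
An analytic subset $E$ of an Abelian Polish group $G$ is called \emph{Haar null} if some Borel probability measure vanishes on all translates of $E$, and \emph{Haar positive} otherwise. It is \emph{Haar meagre} if there is a continuous map from a nonempty compact metric space to $G$ under which all translates of $E$ have meagre preimages. These notions are due to Christensen \cite{chris} and Darji \cite{darji}, and a survey can be found in \cite{en}. They are usually stated for Borel sets, but an analytic set with either property lies in a Borel set with the same property (\cite{sol}, \cite{dv}). As in \cite{rav1}, we call $E$ \emph{strongly compactivorous} if there is a neighbourhood of $0$ all of whose compact subsets can be translated into $E$. Such a set is neither Haar null nor Haar meagre, because every compact set is a finite union of small ones.

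Matou\v{s}kov\'a \cite{eva3} proved that a Haar positive closed, convex set in a separable reflexive space has an interior point. Ravasini then settled the case of closed, convex sets in all separable Banach spaces. The first three conditions below come from \cite{rav1} and \cite{rav2}, and the last one is the main result of \cite{rav3}.

\begin{theo}[Ravasini]
\label{theo:intro}
For a closed, convex set $C$ in a separable Banach space $X$, the following assertions are equivalent.
\begin{enumerate}
\item $C$ is Haar positive.
\item $C$ is not Haar meagre.
\item $C$ is strongly compactivorous.
\item The weak$^*$ closure of $C$ in $X^{**}$ has nonempty interior in the norm topology.
\end{enumerate}
\end{theo}

The proofs rely on the Hahn--Banach theorem and on infinite convex combinations, so they use both closedness and convexity. Two questions in the literature concern what remains without these assumptions. Banakh, G\l\k{a}b, Jab\l o\'nska and Swaczyna ask whether Haar null and Haar meagre sets coincide among the analytic convex, or additive, subsets of a Banach space (\cite{bgjs}, Problem 20.5 in the arXiv version). Banakh \cite{ban} shows that, in a countable product of locally compact Abelian Polish groups, the sum of two Haar positive Borel sets is \emph{Haar open}: for every compact $K$ and $p\in K$, it contains a translate of a neighbourhood of $p$ in $K$. He leaves open whether this version of Steinhaus' theorem holds in Banach spaces. We answer both questions.

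After two preparatory lemmas in Section \ref{sec:large}, we prove our main result in Section \ref{sec:three}: \emph{in every Abelian Polish group, the sum of three analytic Haar positive sets is strongly compactivorous}, and hence Haar open. It follows that (1), (2) and (3) are equivalent for all analytic convex sets in Polish vector spaces and for all analytic subsemigroups of Abelian Polish groups. Section \ref{sec:weaks} deals with (4). We show that the sum of any two analytic Haar positive sets in a separable Banach space satisfies (4), and that (1) and (4) are equivalent for convex $G_\delta$ sets in Banach spaces which need not be separable. Along the way, the factor $2$ between the radii introduced in \cite{rav3} is replaced by $1$.

Section \ref{sec:ex} shows that these results are sharp. Every infinite-dimensional separable Banach space contains a closed Haar positive set $E$ such that $E+E$ is Haar meagre, so Banakh's question has a negative answer. The weak$^*$ criterion does not extend from $G_\delta$ to $F_\sigma$ sets. Finally, under the continuum hypothesis, analytic sets cannot be replaced by universally measurable ones in the main result.

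Groups are equipped with a complete invariant metric $d$, and we write $|x|=d(x,0)$ and $B_r=\{x:|x|\leq r\}$. Banach spaces are real, $B_X$ is the closed unit ball of $X$, and $\wscl(E)$ is the weak$^*$ closure in $X^{**}$ of a set $E\subseteq X$. A \emph{measure} is always a Radon probability measure. With this convention, the definition of Haar null Borel sets also makes sense in nonseparable spaces, where it gives the shy sets of \cite{hsy}. We use freely that analytic sets are universally measurable and have the Baire property, and refer to \cite{kec} for descriptive set theory.

\section{Translating measures}
\label{sec:large}
In this section $G$ is an Abelian group with a complete invariant metric. We say that $E\subseteq G$ is \emph{$(\epsilon,r)$-large} if, for every measure $\mu$ on $B_r$, there is $x\in G$ with $\mu(E-x)>1-\epsilon$. This property survives translating $E$ and decreasing $r$. The first lemma is a variant of Matou\v{s}kov\'a's criterion \cite{eva2}.

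\begin{lemma}
\label{lemma:large}
Let $E_1,E_2,\dots$ be Borel subsets of $G$, or analytic ones if $G$ is Polish. If their union is Haar positive and $0<\epsilon<1$, then some $E_n$ is $(\epsilon,r)$-large for some $r>0$.
\end{lemma}
\begin{proof}
Suppose not, and let the sequence $(n(k))_{k\geq1}$ take every positive integer value infinitely often. Choose measures $\mu_k$ on $B_{2^{-k}}$ with $\mu_k(E_{n(k)}-x)\leq1-\epsilon$ for all $x$. Let $\xi_k$ be independent random variables with laws $\mu_k$, taking values in a closed separable subgroup, and put $S=\sum_k\xi_k$. Fix $n$, $x\in G$ and a compact set $L\subseteq E_n$. If $n(k)=n$, conditioning first on all $\xi_j$ with $j\neq k$ gives
\[ \Prob(x+S\in L\mid\xi_1,\dots,\xi_{k-1})\leq1-\epsilon. \]
By L\'evy's zero-one law, the left side tends almost surely to the indicator of $\{x+S\in L\}$, so this event is null. By inner regularity, the law of $S$ vanishes on all translates of all $E_n$, a contradiction.
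\end{proof}

A Polish group is covered by countably many balls of any given radius $\eta>0$. Hence every analytic Haar positive set has, after a translation, an analytic subset which lies in $B_\eta$ and is $(\epsilon,r)$-large for some $r\in(0,\eta]$. We call the passage to such a subset \emph{localisation}.

\begin{lemma}
\label{lemma:minimax}
Let $E,K,Z$ be nonempty subsets of $G$ and let $\theta>0$. Suppose that, for every finitely supported measure $\mu$ on $K$, there is $x\in Z$ with $\mu(E-x)\geq\theta$. If $K$ is finite, there is a finitely supported measure $\lambda$ on $Z$ such that
\[ \lambda(E-h)\geq\theta\quad\text{for every }h\in K. \]
If $E$ is closed and $Z$ is compact, some measure $\lambda$ on $Z$ has this property whatever $K$ is.
\end{lemma}
\begin{proof}
If $K$ is finite, only finitely many functions $h\mapsto\mathbf 1_E(x+h)$ occur on $K$ as $x$ ranges over $Z$, and the claim is von Neumann's minimax theorem. In the second case, the sets $\{\lambda:\lambda(E-h)\geq\theta\}$, $h\in K$, are closed in the compact space of measures on $Z$. They have the finite intersection property by the first case.
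\end{proof}

\section{Sums of three Haar positive sets}
\label{sec:three}
The second part of Lemma \ref{lemma:minimax} requires a closed set and a compact family of translations, and a Haar positive analytic set provides neither. We shall obtain both at the price of one more summand, by applying the next lemma to a group of random variables.

\begin{lemma}
\label{lemma:cover}
Let $U$ be an open neighbourhood of $0$ in an Abelian Polish group $H$ and, for $i=1,2$, let $\pi_i:P_i\to U$ be a continuous surjection from a Polish space. For every compact $\mathcal K\subseteq U$ there are compact sets $Q_i\subseteq P_i$ with $\mathcal K\subseteq\pi_1(Q_1)+\pi_2(Q_2)$.
\end{lemma}
\begin{proof}
By the Jankov--von Neumann theorem (\cite{kec}, 18.1), $\pi_i$ has a right inverse $s_i$ which is measurable for the $\sigma$-algebra generated by the analytic sets. Being Baire measurable, $s_1$ and $s_2$ have continuous restrictions to a dense $G_\delta$ subset $W$ of $U$ (\cite{kec}, 8.38). For open sets $V_1,V_2\subseteq U$ we have
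\[ (V_1\cap W)+(V_2\cap W)=V_1+V_2, \]
because, for $y\in V_1+V_2$, both $W$ and $y-W$ are comeagre in the nonempty open set $V_1\cap(y-V_2)$. Thus addition is an open map from the Polish space $W\times W$ onto $U+U\supseteq\mathcal K$. Under a continuous open surjection from a complete metric space onto a Hausdorff space, every compact set is the image of a compact set (\cite{bour}, IX, \S2, no.~10). Hence $\mathcal K\subseteq W_1+W_2$ with $W_1,W_2\subseteq W$ compact, and we take $Q_i=s_i(W_i)$.
\end{proof}

\begin{theo}
\label{theo:three}
If $A_1,A_2,A_3$ are analytic Haar positive subsets of an Abelian Polish group $G$, then $A_1+A_2+A_3$ is strongly compactivorous.
\end{theo}
\begin{proof}
By Lemma \ref{lemma:large}, $A_3$ is $(1/2,4\eta)$-large for some $\eta>0$. After localisation, we may assume that $A_1$ and $A_2$ lie in $B_\eta$ and are $(1/16,r)$-large, where $0<r\leq\eta$. We show that every nonempty compact set $K\subseteq B_{r/2}$ can be translated into $A_1+A_2+A_3$.

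Let $\Prob$ be Lebesgue measure on $(0,1)$. For a Polish space $Y$, let $L_0(Y)$ be the Polish space of classes of measurable maps $(0,1)\to Y$, with convergence in measure. Then $L_0(G)$ is an Abelian Polish group, and
\[ U=\{\xi\in L_0(G):\Prob(|\xi|\geq r)<1/16\} \]
is an open neighbourhood of $0$. For $i=1,2$, fix a continuous surjection $\phi_i:\N^\N\to A_i$ and define
\[ P_i=\bigl\{(\xi,x,\tau)\in U\times B_{2\eta}\times L_0(\N^\N):\Prob(\xi+x=\phi_i\circ\tau)\geq7/8\bigr\}. \]
Passing to almost everywhere convergent subsequences and using $\Prob(\limsup\Omega_n)\geq\limsup\Prob(\Omega_n)$, one sees that $P_i$ is closed in this product. It is therefore Polish.

The projection $\pi_i:P_i\to U$ is onto. Indeed, given $\xi\in U$, apply the largeness of $A_i$ to the law of $\xi$ conditioned on $\{|\xi|<r\}$. This gives $x\in G$ with
\[ \Prob(\xi+x\in A_i,\ |\xi|<r)>(15/16)^2>7/8, \]
and in particular $x\in A_i-B_r\subseteq B_{2\eta}$. To get $\tau$, compose $\xi+x$ with a universally measurable right inverse of $\phi_i$ on the set $\{\xi+x\in A_i\}$, and extend by a constant.

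Next, let $\psi$ be a continuous map from the Cantor set $\Delta\subseteq\R$ onto $K$ and put
\[ \mathcal K=\{\psi\circ q\,:\,q:(0,1)\to\Delta\text{ is nondecreasing}\}\subseteq U. \]
This set is compact by Helly's selection theorem, and every finitely supported measure on $K$ is the law of one of its elements. Let $Q_1,Q_2$ be given by Lemma \ref{lemma:cover}, and let $Z_i\subseteq B_{2\eta}$ be the projection of $Q_i$ on the second coordinate. The laws of the third coordinates form a compact set of measures on $\N^\N$. By Prokhorov's theorem, there is a compact set $N_i\subseteq\N^\N$ to which they all give mass at least $7/8$. The set $L_i=\phi_i(N_i)$ is a compact subset of $A_i$, and
\[ \Prob(\xi+x\in L_i)\geq3/4\quad\text{for all }(\xi,x,\tau)\in Q_i. \]

Put $L=L_1+L_2$ and $Z=Z_1+Z_2\subseteq B_{4\eta}$. Every $\xi\in\mathcal K$ equals $\xi_1+\xi_2$ for some $(\xi_i,x_i,\tau_i)\in Q_i$, and then $\Prob(\xi+x_1+x_2\in L)\geq1/2$. Lemma \ref{lemma:minimax} now yields a measure $\lambda$ on $Z$ such that
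\[ \lambda(L-h)\geq1/2\quad\text{for every }h\in K. \]
Applying the largeness of $A_3$ to the image of $\lambda$ under $x\mapsto-x$, we find $z\in G$ with $\lambda(z-A_3)>1/2$. Hence, for each $h\in K$, the sets $L-h$ and $z-A_3$ intersect. This means that $z+K\subseteq L+A_3\subseteq A_1+A_2+A_3$.
\end{proof}

To pass from category to measure we only need a standard argument, based on the description of comeagre sets by interval partitions (see \cite{blass}, Section 5).

\begin{lemma}
\label{lemma:cat}
If an analytic subset $A$ of an Abelian Polish group is not Haar meagre, then $A+A$ is Haar positive.
\end{lemma}
\begin{proof}
Let $\mu$ be a measure and $K$ a compact set with $\mu(K)>0$. Taking differences of successive finite nets of $K$, we find nonempty finite sets $H_k$, $k\geq0$, such that $H_k\subseteq B_{2^{-k}}$ for $k\geq1$ and $K\subseteq\sum_{k\geq0}H_k$. Summation is continuous on $\prod_kH_k$, so the preimage of some translate of $A$ is nonmeagre, hence comeagre in a basic open set. Thus there are $k_0$ and $x$ such that
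\[ N=\Bigl\{m\in\prod_{k\geq k_0}H_k:x+\sum_{k\geq k_0}m_k\in A\Bigr\} \]
contains the intersection of a decreasing sequence of dense open sets $O_n$. Choose consecutive finite intervals $J_1,J_2,\dots$ partitioning $\{k\geq k_0\}$ and a point $m^*$ such that every $m$ agreeing with $m^*$ on $J_n$ belongs to $O_n$. This is possible because the coordinates before $J_n$ can take only finitely many values.

Given $h\in\prod_{k\geq k_0}H_k$, let $m$ agree with $m^*$ on the even intervals and with $h$ on the odd ones, and define $m'$ the other way round. Then $m,m'\in N$ and $m_k+m_k'=m^*_k+h_k$. So $A+A$ contains a translate of $T=\sum_{k\geq k_0}H_k$. Finitely many translates of $T$ cover $K$, and one of them has positive $\mu$-measure.
\end{proof}

\begin{theo}
\label{theo:convex}
Let $C$ be an analytic set which is either a convex (or just midpoint convex) subset of a Polish vector space or a subsemigroup of an Abelian Polish group. The following assertions are equivalent.
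\begin{enumerate}
\item $C$ is Haar positive.
\item $C$ is not Haar meagre.
\item $C$ is strongly compactivorous.
\end{enumerate}
\end{theo}
\begin{proof}
We have $C+C\subseteq T(C)$, where $T$ is multiplication by $2$ or the identity. Hence a translate of $C+C+C$ lies in $T^2(C)$. All three properties are preserved by translations and by the topological automorphisms $T^{\pm1}$. So (1)$\Rightarrow$(3) follows from Theorem \ref{theo:three} and (2)$\Rightarrow$(1) from Lemma \ref{lemma:cat}. The implication (3)$\Rightarrow$(2) holds for every set.
\end{proof}

\section{Weak$^*$ closures of Haar positive sets}
\label{sec:weaks}
The following observation is taken from the proof of Theorem 3.1 in \cite{rav3}.

\begin{lemma}
\label{lemma:ball}
Let $E$ be a subset of a Banach space $X$. If every finite subset of $rB_X$ can be translated into $E$ by a vector of $\rho B_X$, then $z+rB_{X^{**}}\subseteq\wscl(E)$ for some $z\in\rho B_{X^{**}}$.
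\end{lemma}
\begin{proof}
The weak$^*$ compact sets $\rho B_{X^{**}}\cap(\wscl(E)-h)$, $h\in rB_X$, have the finite intersection property. Take $z$ in their intersection and use Goldstine's theorem.
\end{proof}

For finite sets, two summands are enough. Taking $A=B$ convex in the next theorem gives back the implication (1)$\Rightarrow$(4) of Theorem \ref{theo:intro}.

\begin{theo}
\label{theo:two}
If $A$ and $B$ are analytic Haar positive subsets of a separable Banach space, then $\wscl(A+B)$ has nonempty interior in the norm topology.
\end{theo}
\begin{proof}
By localisation, we may assume that $B\subseteq B_X$ is $(1/2,2\eta)$-large and that $A\subseteq\eta B_X$ is $(1/2,r)$-large, with $0<r\leq\eta$. Let $F\subseteq rB_X$ be finite and nonempty. For every measure $\mu$ on $F$ there is $x$ with $\mu(A-x)>1/2$, and necessarily $\|x\|\leq2\eta$. Lemma \ref{lemma:minimax} gives a measure $\lambda$ on $2\eta B_X$ with $\lambda(A-h)\geq1/2$ for all $h\in F$. Choose $z$ with $\lambda(z-B)>1/2$. Then $\|z\|\leq1+2\eta$ and $z+F\subseteq A+B$, so Lemma \ref{lemma:ball} applies.
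\end{proof}

\begin{cor}
In a separable, reflexive Banach space, the sum of two weakly closed Haar positive sets has nonempty interior.
\end{cor}
\begin{proof}
Intersecting with a large ball, we may assume that both sets are weakly compact. Their sum is then weakly closed.
\end{proof}

We recall the radii of \cite{rav3}. Let $C\subseteq X$ be nonempty and convex and let $\rho>0$. The \emph{compact radius} $\kr(C,\rho)$ is the supremum of those $r\geq0$ for which every compact subset of $rB_X$ can be translated into $C$ by a vector of $\rho B_X$. The \emph{finite radius} $\fr(C,\rho)$ is obtained by using finite sets instead. For the \emph{loose radius} $\lr(C,\rho)$, one only asks that such a translation bring each finite set within any prescribed positive distance of $C$. The \emph{inner radius} $\ir(C,\rho)$ is the supremum of the radii of the balls in $C$ with centre of norm at most $\rho$. We set $\sup\varnothing=0$. For closed $C$, it is shown in \cite{rav3} that $\kr\leq\fr\leq\lr\leq2\kr$ and that $\lr(C,\rho)=\ir(\wscl(C),\rho)$.

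The next lemma is known (see \cite{ft}), and we include its short proof.

\begin{lemma}
\label{lemma:cs}
Let $C$ be a convex $G_\delta$ set in a Banach space, let $(c_n)$ be a bounded sequence in $C$ and let $a_n>0$ with $\sum_na_n=1$. Then $\sum_na_nc_n\in C$.
\end{lemma}
\begin{proof}
The set $S=\{b\in\ell_1:0\leq b_n\leq2a_n,\ \sum_nb_n=1\}$ is compact. Its finitely supported elements are dense: move $b$ slightly towards $a=(a_n)$, so that $b_1<2a_1$, and then transfer the mass of a tail to the first coordinate. Hence the $G_\delta$ set $\{b\in S:\sum_nb_nc_n\in C\}$ is comeagre. Since $b\mapsto2a-b$ is a homeomorphism of $S$, this set contains both $b$ and $2a-b$ for some $b$. By convexity it contains $a$.
\end{proof}

\begin{theo}
\label{theo:gdelta}
Let $C$ be a nonempty convex $G_\delta$ set in an arbitrary Banach space $X$. For every $\rho>0$,
\[ \kr(C,\rho)=\fr(C,\rho)=\lr(C,\rho)=\ir(\wscl(C),\rho). \]
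Moreover, $C$ is Haar positive if and only if $\wscl(C)$ has nonempty interior in the norm topology.
\end{theo}
\begin{proof}
We have $\kr(C,\rho)\leq\fr(C,\rho)\leq\ir(\wscl(C),\rho)$ by Lemma \ref{lemma:ball}. Suppose that $\wscl(C)$ contains a ball of radius $r$ centred in $\rho B_{X^{**}}$, and let $x_1,\dots,x_n\in rB_X$. The convex set
\[ \{(c_j-z-x_j)_{j=1}^n:c_j\in C,\ z\in\rho B_X\}\subseteq X^n \]
has $0$ in its weak$^*$ closure in $(X^{**})^n$. So $0$ lies in its weak closure, which is its norm closure. This proves $\ir(\wscl(C),\rho)\leq\lr(C,\rho)$.

For the remaining inequality we adjust the weights in the Banach--Dieudonn\'e argument of \cite{eva1} and \cite{rav3}. Let $0<r<s<\lr(C,\rho)$ and let $K_1\subseteq rB_X$ be compact. Choose $a_n>0$ with $a_1=r/s$ and $\sum_na_n=1$. Given a compact set $K_n\subseteq a_nsB_X$, take a finite $(a_{n+1}s/2)$-net of $K_n$ and write it as $a_nF_n$ with $F_n\subseteq sB_X$. There are $z_n\in\rho B_X$ and a finite set $C_n\subseteq C\cap(\rho+2s)B_X$ such that each point of $z_n+F_n$ is within $a_{n+1}s/2$ of $C_n$. Then
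\[ K_{n+1}=\bigl(K_n-a_n(C_n-z_n)\bigr)\cap a_{n+1}sB_X \]
is compact and $K_n\subseteq a_n(C_n-z_n)+K_{n+1}$. Thus each point of $K_1$ has the form $\sum_na_n(c_n-z_n)$ with $c_n\in C_n$. By Lemma \ref{lemma:cs}, the vector $\sum_na_nz_n\in\rho B_X$ translates $K_1$ into $C$. Hence $\lr(C,\rho)\leq\kr(C,\rho)$.

If $\wscl(C)$ has an interior point, it follows that $C$ is strongly compactivorous, hence Haar positive. Conversely, let $C$ be Haar positive. By Lemma \ref{lemma:large}, some $D=C\cap nB_X$ is $(1/4,r)$-large. Let $F\subseteq rB_X$ be finite with $0\in F$. Lemma \ref{lemma:minimax} gives a finitely supported $\lambda$ with $\lambda(D-h)\geq3/4$ for all $h\in F$. Let $\lambda'$ be $\lambda$ conditioned on $D$ and let $z\in D$ be its barycentre. For $h\in F$ we have $\lambda'(D-h)\geq1/2$. Averaging the points $x+\mathbf 1_D(x+h)h\in D$ with respect to $\lambda'$ gives $z+\lambda'(D-h)h\in D$, and so $z+h/2\in D$. Therefore $\ir(\wscl(C),n)=\fr(C,n)\geq r/2$.
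\end{proof}

\section{Sharpness of the results}
\label{sec:ex}
Throughout this section, $X$ is an infinite-dimensional separable Banach space. Our coordinates come from a standard gliding hump construction.

\begin{lemma}
\label{lemma:bi}
Given disjoint nonempty finite sets $I_1,I_2,\dots$, there is a biorthogonal system $(e_i,e_i^*)$ in $X$, indexed by their union, such that $\|e_i\|\leq7$,
\[ \sum_{i\in I_k}e_i^*(x)^2\leq\|x\|^2\quad\text{for all }x\in X\text{ and all }k, \]
and the vectors annihilated by all but finitely many $e_i^*$ are dense. In particular, $\max_{i\in I_k}|e_i^*|\to0$ uniformly on compact sets.
\end{lemma}
\begin{proof}
Let $(x_n)$ be dense in $X$. Suppose that the blocks before $I_k$ have been treated, and let $F$ be the span of their functionals. Take a finite set $\Phi\subseteq X$ which contains $x_1,\dots,x_k$ and the earlier $e_i$, and satisfies $\max_{x\in\Phi\cap B_X}|f(x)|\geq\|f\|/2$ for all $f\in F$. By Dvoretzky's theorem, there are $e_i^*\in\Phi^\perp$, $i\in I_k$, such that $\|a\|_2/2\leq\|g\|\leq\|a\|_2$ whenever $g=\sum_{i\in I_k}a_ie_i^*$. The upper bound gives the displayed inequality. For $f\in F$ we have $\|f\|\leq2\|f+g\|$, so $|a_i|\leq2\|g\|\leq6\|f+g\|$. By Helly's theorem, the functional $f+g\mapsto a_i$, defined on a finite-dimensional subspace of $X^*$, is represented by some $e_i\in7B_X$.
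\end{proof}

In the next proof, a translation records information about the measure being translated. This device is familiar from the constructions of Haar positive sets in \cite{dou} and \cite{sol}.

\begin{theo}
\label{theo:ex}
There is a closed, bounded, Haar positive set $E\subseteq X$ such that $E+E$ is Haar meagre.
\end{theo}
\begin{proof}
For $k\geq1$, let the \emph{layer} $D_k$ be a square array with $10^{5k}$ rows of $10^{5k}$ \emph{vertices} each, different layers being disjoint. Apply Lemma \ref{lemma:bi} to the sets $I_k$ consisting of $D_k\times D_{k+1}$ and one further index. We denote the resulting pairs by $(e_{u,v},e^*_{u,v})$ for $(u,v)\in D_k\times D_{k+1}$, and by $(y_k,g_k)$ for the further index.

A vertex $u\in D_k$ is \emph{heavy} for $x\in X$ if $|e^*_{u,v}(x)|>2^{-k}/5$ for some $v\in D_{k+1}$. Observe that
\begin{equation}
\label{eq:heavy}
D_k\text{ has at most }25\cdot4^k\|x\|^2\text{ vertices which are heavy for }x.
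\end{equation}
A \emph{trail} of $x$ from layer $j$ to layer $n\geq j$ is a sequence of vertices $u_k\in D_k$, $j\leq k\leq n$, such that, for all these $k$ and all $v\in D_{k+1}$,
\[ \begin{cases} e^*_{u_k,v}(x)>2^{-k}/2&\text{if }k<n\text{ and }v=u_{k+1},\\ e^*_{u_k,v}(x)<2^{-k}/2&\text{otherwise.}\end{cases} \]
Having a given trail is an open condition on $x$. A trail of $x$, including its length, is determined by its first vertex. Hence only finitely many trails of $x$ start at any given layer.

Fix a dense sequence $(c^T)_{T\geq1}$ in $\prod_k\{1,\dots,10^{5k}\}$ and put $\epsilon_m=10^{-m}$. Let $E$ be the set of all $x\in5B_X$ such that, for every $m\geq1$, there is $T\geq1$ with the following properties.
\begin{enumerate}
\item[(a)] $g_T(x)\geq4\epsilon_m$, and $|g_n(x)|\leq\epsilon_m$ for all $n>T$.
\item[(b)] $x$ has no trail from layer $m$ to a layer $n>T$.
\item[(c)] For $k\leq m$, row $c^T_k$ of $D_k$ has no vertex which is heavy for $x$.
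\end{enumerate}
By (a), this $T$ is unique, and we call it $T_m(x)$. For fixed $m$, conditions (a)--(c) define a closed set for each $T$. These sets form a locally finite family, since $\|g_T\|\leq1$ and $g_T\to0$ pointwise. Thus $E$ is closed.

We check that $E$ is Haar positive. It suffices to find a translate of $E$ of positive $\mu$-measure when $\mu$ is carried by a compact set $K_0\subseteq B_X$. By \eqref{eq:heavy}, at most $10^{2k}$ rows of $D_k$ contain a vertex heavy for a given $x\in K_0$. By averaging, some row $c_k$ contains one with $\mu$-probability at most $10^{-3k}$. Choose $T_1<T_2<\cdots$ such that $c^{T_m}_k=c_k$ for $k\leq m$, such that $|g_n|\leq\epsilon_m/2$ on $K_0$ for $n\geq T_m$, and such that (b) with $T=T_m$ fails with $\mu$-probability at most $10^{-m}$. Put
\[ p=\sum_{m=1}^\infty5\epsilon_my_{T_m}. \]
Then $\|p\|<4$ and all $e^*_{u,v}$ vanish at $p$. For $x\in K_0$, the vector $p+x$ satisfies (a) with $T=T_m$, because $5\epsilon_{m+1}+\epsilon_m/2=\epsilon_m$. It has the same trails and heavy vertices as $x$. Therefore
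\[ \mu(E-p)\geq1-\sum_k10^{-3k}-\sum_m10^{-m}>0. \]

Now let $M=\prod_{k\geq1}\bigl(\{0\}\cup\{e_{u,v}:(u,v)\in D_k\times D_{k+1}\}\bigr)$ and define the continuous map $f:M\to7B_X$ by $f(w)=\sum_k2^{-k}w_k$. Fix $z\in X$. We prove that
\[ N=\{w\in M:z+f(w)\in E+E\} \]
is nowhere dense. We may assume that $N\neq\varnothing$, so $\|z\|\leq17$. Suppose that $z+f(w)=a+b$ with $a,b\in E$. All $g_n$ vanish on $f(M)$, so (a) shows that
\[ t_m=\max\{T_m(a),T_m(b)\} \]
is the last index $n$ for which $|g_n(z)|>2\epsilon_m$. In particular, $t_m$ depends on $z$ and $m$ only, and not on $w$, $a$ or $b$.

Let $j\geq1$ be arbitrary, choose $n>\max\{j,t_j\}$ and put $c=c^{t_n}$. Since $25\cdot17^2\cdot4^k<10^{5k}$, \eqref{eq:heavy} allows us to pick, for $j\leq k\leq n$, a vertex $u_k$ in row $c_k$ of $D_k$ which is not heavy for $z$. Consider the clopen set
\[ V_j=\{w\in M:w_k=e_{u_k,u_{k+1}}\text{ for }j\leq k<n,\ w_n=0\}. \]
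Suppose that $w\in V_j$ and $z+f(w)=a+b$ with $a,b\in E$. By symmetry, we may assume that $T_n(a)=t_n$. By (c), none of the $u_k$ is heavy for $a$. As $b-f(w)=z-a$, we obtain
\[ |e^*_{u_k,v}(b)-e^*_{u_k,v}(f(w))|\leq\tfrac25\,2^{-k}\quad\text{for }j\leq k\leq n\text{ and }v\in D_{k+1}. \]
Hence $(u_j,\dots,u_n)$ is a trail of $b$. Since $n>t_j\geq T_j(b)$, this contradicts (b). So $V_j\cap N=\varnothing$. The set $V_j$ puts no restriction on the coordinates before $j$, so $\bigcup_jV_j$ is dense and open, and $N$ is nowhere dense.
\end{proof}

We turn to the Borel class in Theorem \ref{theo:gdelta}. The next example shows that the closure of a convex $F_\sigma$ set does not determine whether the set is Haar null. It also shows that Theorem \ref{theo:convex} cannot be reduced to the closed case: if $X$ is reflexive, the cone $P$ below has no Haar positive closed, convex subset, by \cite{eva3}.

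\begin{prop}
There are dense, convex $F_\sigma$ cones $Y\subseteq P\subseteq X$ with empty interior such that $Y$ is Haar null and $P$ contains a translate of every compact set.
\end{prop}
\begin{proof}
Let $(y_k,g_k)$ be given by Lemma \ref{lemma:bi} for singletons $I_k$. The set $Y$ of all $x$ with $g_k(x)=0$ for large $k$ is a proper, dense $F_\sigma$ subspace. It is Haar null, as a nonatomic measure on a transversal line shows. The functions $u_n(x)=\sup_{k\geq n}\max\{g_k(x),0\}$ are continuous and sublinear, and they tend to $0$ pointwise. Define the $F_\sigma$ cone
\[ P=\bigcup_{m\geq1}\{x\in X:u_n(-x)\leq m\,u_n(x)^2\text{ for all }n\geq m\}. \]
Let $x,y$ belong to the $m$-th set and put $U_n=\max\{u_n(x),u_n(y)\}$. For large $n$ we have $u_n(x+y)\geq U_n-mU_n^2\geq U_n/2$, whence $u_n(-x-y)\leq2mU_n^2\leq8m\,u_n(x+y)^2$. So $P$ is convex. We have $0\in P=P+Y$ and $-\sum_k2^{-k}y_k\notin P$. Hence $P$ contains $Y$ and has empty interior.

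Given a compact set $K$, choose $T_1<T_2<\cdots$ with $|g_k|\leq4^{-m-2}$ on $K$ for $k\geq T_m$, and put $p=\sum_m2^{-m}y_{T_m}$. If $x\in K$ and $T_m\leq n<T_{m+1}$, then $u_n(-p-x)\leq4^{-m-2}$ and $u_n(p+x)\geq2^{-m-2}$. Thus $p+K\subseteq P$.
\end{proof}

Finally, the definition of Haar positivity makes sense for universally measurable sets. However, Theorems \ref{theo:three} and \ref{theo:convex} cannot be proved for this class in ZFC.

\begin{prop}
Under the continuum hypothesis, $X$ contains a universally measurable, Haar positive, convex cone which is not strongly compactivorous.
\end{prop}
\begin{proof}
Apply Lemma \ref{lemma:bi} with $|I_k|=2^{k^2}$. Call $S\subseteq\bigcup_kI_k$ \emph{rich} if $\sup_k|S\cap I_k|^{1/k}=\infty$, and consider the $F_\sigma$ subspace
\[ Y_S=\{x\in X:\sup\{4^k|e_i^*(x)|:k\geq1,\ i\in S\cap I_k\}<\infty\}. \]
For rich $S$, it does not contain the compact symmetric set $K$ of all sums $\sum_k2^{-k}w_k$ with $w_k\in\{0\}\cup\{\pm e_i:i\in I_k\}$.

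Given a rich set $S$ and a measure $\mu$, form $S'\subseteq S$ by choosing $\lfloor32^{-k}|S\cap I_k|\rfloor$ elements of each $S\cap I_k$ uniformly at random. Then $S'$ is rich. At most $16^k\|x\|^2$ indices $i\in I_k$ satisfy $|e_i^*(x)|>4^{-k}$, so the Borel--Cantelli lemma and Fubini's theorem give $\mu(Y_{S'})=1$ almost surely. Moreover, by diagonalisation, every countable family of rich sets which is a chain modulo finite sets has a rich lower bound modulo finite sets.

Enumerate the measures on $X$ as $\mu_\alpha$, $\alpha<\omega_1$. By these two facts, we can recursively choose rich sets $S_\alpha$, decreasing modulo finite sets, and points $x_\alpha\notin Y_\alpha=Y_{S_\alpha}$, so that $Y_\alpha$ carries $\mu_\alpha$ and contains all $x_\beta$ with $\beta<\alpha$. (Apply the first fact to a mixture of $\mu_\alpha$ and the Dirac measures at these points.) The subspaces $Y_\alpha$ increase and cover $X$. Put
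\[ P_\alpha=\{tx_\alpha+y:t>0,\ y\in Y_\alpha\}\subseteq Y_{\alpha+1}\setminus Y_\alpha,\qquad P=\bigcup_{\alpha<\omega_1}P_\alpha. \]
Since $P_\alpha+P_\beta\subseteq P_{\max\{\alpha,\beta\}}$, $P$ is a convex cone. It is universally measurable because each $P\cap Y_\beta=\bigcup_{\alpha<\beta}P_\alpha$ is analytic, and it is Haar positive because $\mu_\alpha(P-x_\alpha)=1$.

Suppose that $z+\delta K\subseteq P$ with $\delta>0$. Choose $\gamma$ with $z\in Y_\gamma$ and $h\in K\setminus Y_\gamma$. Both points $z\pm\delta h$ lie in $\bigcup_{\alpha\geq\gamma}P_\alpha$, and hence so does their sum $2z$. This contradicts $z\in Y_\gamma$.
\end{proof}

\end{document}
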